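\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Looped suspensions as retracts]{The ranks in which a looped co-$H$-space has its looped suspensions as retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a simply connected finite $p$-local co-$H$-space with $\ell$ cells, all of the same parity, and let $M$ be the sum of the degrees of the generators of $H_*(\Omega Y)$. For $2\le\ell\le p$ and $\ell\ne p-1$ we show that $\Omega\bigl(\bigvee_{n\ge1}\Sigma^{nM}Y\bigr)$ is a homotopy retract of $\Omega Y$. This strengthens a theorem of Beben and Wu, and it is sharp in two ways. No other suspension of $Y$ can be added in general. In every other rank greater than one, except that of one even and one odd cell, there is a torsion-free $Y$ for which no $\Omega\Sigma^NY$ with $N>0$ is a retract of $\Omega Y$. In particular, the statement fails in rank $p-1$, the case left open by Beben and Wu.
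\end{abstract}

\maketitle

\section{Introduction}

A product decomposition of a loop space is most useful when its factors can be recognized. A model case is that of an odd primary Moore space, whose loop space has the loops on infinitely many higher Moore spaces among its factors (Cohen, Moore, Neisendorfer~\cite{CMN}). Decompositions valid for all looped suspensions, or all looped co-$H$-spaces, were given by Wu~\cite{Wu}, by Selick and Wu~\cite{SW}, and by Grbi\'c, Theriault and Wu~\cite{GTW}. Their factors include the loops on certain retracts of smash powers, and these retracts are usually hard to identify. Beben and Wu~\cite{BW} discovered that in low rank some of them are suspensions of the original space.

Throughout, $p$ is a prime, spaces and spectra are $p$-local, and homology has coefficients in $\F$ unless others are shown. For a simply connected finite co-$H$-space $Y$ put
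\[
V=\Sigma^{-1}\widetilde H_*(Y),\qquad \ell=\dim V,
\]
and let $M$ be the sum of the degrees in a homogeneous basis of $V$. Thus $V=\widetilde H_*(X)$ when $Y=\Sigma X$.

\begin{theorem}[Beben, Wu]\label{TBW}
Let $p$ be odd and $Y=\Sigma X$, where $X$ is a suspension and $V_{odd}=0$ or $V_{even}=0$. Put $b_i=M((\ell+1)^i-1)/\ell$ for $i\geq1$. If $1<\ell<p-1$, then $\Omega\Sigma^{b_i}Y$ is a retract of $\Omega Y$. If $\ell=p$, the same holds with $\Sigma^{b_i}Y$ replaced by some suspension having the same homology.
\end{theorem}

For $\ell=2$ and $p\ge5$ they also split off products of spaces $\Omega\Sigma^{nM}Y$, provided the numbers $2n+1$ are prime to $p$ and none divides another~\cite[Theorem 1.3]{BW}. Chen and Wu~\cite{CW} proved analogues for two-cell complexes at $p=2$. This leaves open which suspensions can occur, whether genuine suspensions occur in rank $p$, and what happens in rank $p-1$, in ranks above $p$, and in mixed parity. Consider the condition
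\begin{equation}\tag{$*$}\label{A}
2\le\ell\le p,\qquad \ell\ne p-1,\qquad\text{and, if $p$ is odd, } V_{odd}=0\text{ or }V_{even}=0.
\end{equation}
The main theorem is the following.

\begin{theorem}\label{T1}
Let $Y$ be a simply connected finite co-$H$-space satisfying \eqref{A}. There is a map
\[
\psi\colon\bigvee_{n\ge1}\Sigma^{nM}Y\longrightarrow Y
\]
such that $\Omega\psi$ has a left homotopy inverse. Consequently
\[
\Omega Y\simeq\prod_{n\ge1}\Omega\Sigma^{nM}Y\times(\text{another space}).
\]
\end{theorem}

So all multiples of $M$ occur, they occur simultaneously, and in rank $p$ they are realized by suspensions of $Y$ itself. The set of shifts cannot be enlarged.

\begin{theorem}\label{T2}
Let $2\le\ell\le p$ and $\ell\ne p-1$. There is a suspension $X$ with $\ell$ cells, all of either prescribed parity, such that for $N>0$ the space $\Omega\Sigma^{N+1}X$ is a retract of $\Omega\Sigma X$ if and only if $M$ divides $N$.
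\end{theorem}

The range of ranks can also be determined completely. Call $(\dim V_{even},\dim V_{odd})$ the \emph{rank} of $Y$. Call $Y$ \emph{recurrent} if $\Omega\Sigma^NY$ is a retract of $\Omega Y$ for infinitely many $N$.

\begin{theorem}\label{T3}
Let $\ell=\ell_0+\ell_1\ge2$. Every simply connected finite co-$H$-space of rank $(\ell_0,\ell_1)$ is recurrent if and only if
\begin{enumerate}
\item[(i)] $(\ell_0,\ell_1)=(1,1)$, or
\item[(ii)] $\ell_0\ell_1=0$, $\ell\le p$ and $\ell\ne p-1$.
\end{enumerate}
In each remaining rank there is a space $Y$ such that $\Omega\Sigma^NY$ is not a retract of $\Omega Y$ for any $N>0$. It can be taken to have torsion-free homology and to be an arbitrarily high suspension.
\end{theorem}

\begin{remark}\upshape
Spheres are not recurrent, by their rational homotopy. Case (i) is elementary and we claim no novelty for it; compare~\cite{CMN,Gray}. Beben and Wu point to the wedge of a sphere and a Moore space as an exception in mixed parity. Theorem~\ref{T3} classifies ranks and not individual spaces: the smash products in~\cite[Theorem 1.1]{CW} are recurrent although their ranks are large.
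\end{remark}

\begin{remark}\upshape
It is recorded in~\cite[Remark 1.4]{BW} that other authors later strengthened the results of that paper for complexes with only odd cells. We have not been able to consult their work, and the odd-cell case of Theorem~\ref{T1} may overlap with it.
\end{remark}

Theorem~\ref{T1} uses one calculation from~\cite{BW}. We combine it with Lazard elimination and the self-injectivity of group algebras, tools which are used in a similar way in~\cite{SW,LLW}. On the algebraic side the closest result is the modular Klyachko theorem of Bryant and Johnson~\cite{BJ}, which treats one Lie power at a time and excludes the degrees $p^m$ and $2p^m$. The counterexamples are detected by $K$-theory in Section~\ref{S5}, except in rank $p-1$. There the obstruction is unstable, and it is found in Section~\ref{S6}.

\section{Preliminary}\label{S2}

Let $R_k=\F[S_k]$. It acts on the left of $E^{\otimes k}$, with the usual signs, for every positively graded vector space $E$. Two standard facts will be used. First, $R_k$ is self-injective, so its projective modules are injective. Second, if $E$ has a basis of $k$ elements of even degree, then the multilinear part of $E^{\otimes k}$ is $R_k$, and that of $\gamma E^{\otimes k}$ is the right ideal $\gamma R_k$.

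Let $\beta_k\in R_k$ be the Dynkin--Specht--Wever element,
\[
\beta_k(x_1\otimes\cdots\otimes x_k)=[x_1,[x_2,\dots,[x_{k-1},x_k]\dots]],
\]
and put $L_k(E)=\beta_kE^{\otimes k}$. A \emph{free family} is a finite or infinite sequence of idempotents $e_n\in\beta_{k_n}R_{k_n}$, with $1<k_1<k_2<\cdots$, such that the map of tensor algebras
\[
T\Bigl(\bigoplus_n e_nE^{\otimes k_n}\Bigr)\longrightarrow T(E)
\]
is injective for every $E$.

\begin{lemma}\label{Lf}
Given a free family, there are idempotents $f_m\in R_m$ such that, for every $E$, the length $m$ part of the image of this map is $f_mE^{\otimes m}$.
\end{lemma}

\begin{proof}
For each sequence $I=(n_1,\dots,n_j)$ with $\sum k_{n_i}=m$, the element $e_I=e_{n_1}\otimes\cdots\otimes e_{n_j}$ is an idempotent of $R_m$. Taking multilinear parts shows that the sum $\sum_Ie_IR_m$ is direct. It is therefore projective, hence injective, hence equal to $f_mR_m$ for an idempotent $f_m$. Then $f_mE^{\otimes m}=\sum_Ie_IE^{\otimes m}$.
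\end{proof}

Now let $V$ satisfy \eqref{A}, with homogeneous basis $v_1,\dots,v_\ell$. Put
\[
\omega=\sum_{\sigma\in S_\ell}\sgn(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(\ell)}\in V^{\otimes\ell},
\]
an element of degree $M$. Let $s\in R_\ell$ be $\sum\sgn(\sigma)\sigma$ if $V_{odd}=0$, and $\sum\sigma$ otherwise. Then $sV^{\otimes\ell}$ is spanned by $\omega$. Hence $\kappa_n=s^{\otimes n}\otimes1\in R_{n\ell+1}$ has image $\omega^{\otimes n}\otimes V$.

\begin{lemma}[{\cite[Theorem 2.3 and Proposition 3.5]{BW}}]\label{LBW}
The element $\kappa_1\beta_{\ell+1}$ acts on $\omega\otimes V$ as multiplication by $\pm(\ell+1)(\ell-1)!$.
\end{lemma}

For $p=2$ this is checked directly, since $\kappa_1[[x,y],x]=\omega\otimes x$ for a basis $x,y$. Condition \eqref{A} makes the scalar nonzero in $\F$. The algebraic form of Theorem~\ref{T1} is as follows.

\begin{theorem}\label{Talg}
If $V$ satisfies \eqref{A}, there are a free family $e_n\in R_{n\ell+1}$, $n\ge1$, and elements $\gamma_n\in R_{n\ell+1}$ such that $\gamma_n$ maps $\omega^{\otimes n}\otimes V$ isomorphically onto $e_nV^{\otimes(n\ell+1)}$.
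\end{theorem}

\section{Constructing the idempotents $e_n$}\label{S3}

Write $k=n\ell+1$. Divide $k$ letters into $n-1$ blocks of length $\ell$, followed by one of length $\ell+1$. Let $\lambda_n\in R_k$ be the commutator of the blocks,
\[
\lambda_n(y_1\otimes\cdots\otimes y_{n-1}\otimes z)=[y_1,[\dots,[y_{n-1},z]\dots]],
\]
and put
\[
\theta_n=\beta_\ell^{\otimes(n-1)}\otimes\beta_{\ell+1},\qquad\phi_n=\lambda_n\theta_n.
\]
The Jacobi identity gives $\phi_n\in\beta_kR_k$.

\begin{lemma}\label{Lfree}
For every $E$ the map $T\bigl(\bigoplus_n\phi_nE^{\otimes(n\ell+1)}\bigr)\to T(E)$ is injective. Moreover $\theta_n\in R_k\phi_n$.
\end{lemma}

\begin{proof}
Put $A=L_\ell(E)$ and $C=L_{\ell+1}(E)$. These consist of primitives, so they generate a sub-Hopf algebra $B$ of $T(E)$, and $T(E)$ is a free $B$-module~\cite{MM}. The resolution $0\to T(E)\otimes E\to T(E)\to\F\to0$ gives $\operatorname{Tor}_2^B(\F,\F)=0$. So $B$ is the tensor algebra on any minimal generating subspace. Since $\ell+1<2\ell$, we get $B=T(A\oplus C)$.

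Decompose $B$ according to words in the letters $A$ and $C$, and order the words with a given number of letters lexicographically, with $A>C$. For $a_i\in A$ and $c\in C$, the bracket $[a_1,[\dots,[a_j,c]\dots]]$ is $a_1\cdots a_jc$ plus terms belonging to smaller words. A word $A^{j_1}C\cdots A^{j_t}C$ determines the sequence $j_1,\dots,j_t$. Comparing leading terms proves the first assertion. It also shows that $\lambda_n$ is injective on $A^{\otimes(n-1)}\otimes C=\theta_nE^{\otimes k}$.

Taking multilinear parts, left multiplication by $\lambda_n$ is an isomorphism $\theta_nR_k\to\phi_nR_k$. By self-injectivity its inverse extends to an endomorphism of the right module $R_k$. This endomorphism is left multiplication by an element of $R_k$, and it carries $\phi_n$ to $\theta_n$.
\end{proof}

Note that $\beta_\ell$ did not have to be a multiple of an idempotent. This is what allows $\ell=p$.

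\begin{lemma}\label{Lcon}
For every $n\ge1$ there are $g,h\in R_k$ such that $\kappa_nh\theta_ng$ is the identity on $\omega^{\otimes n}\otimes V$.
\end{lemma}

\begin{proof}
For $n=1$ this follows from Lemma~\ref{LBW}. Since $\beta_{\ell+1}$ is a left multiple of $1\otimes\beta_\ell$, which is conjugate to $\beta_\ell\otimes1$, that lemma also gives $g_1,h_1\in R_{\ell+1}$ such that $\kappa_1h_1(\beta_\ell\otimes1)g_1$ is the identity on $\omega\otimes V$.

Suppose $g,h$ have been found for $n-1$. For $\gamma\in R_{\ell+1}$, let $\gamma'\in R_k$ be $\gamma$ acting on the first $\ell$ letters and the last letter. For $\gamma\in R_{k-\ell}$, let $\gamma''=1^{\otimes\ell}\otimes\gamma$. Consider
\[
(\kappa_1h_1)'\cdot(\kappa_{n-1}h\theta_{n-1}g)''\cdot((\beta_\ell\otimes1)g_1)'.
\]
The right factor sends $\omega^{\otimes n}\otimes V$ into $V^{\otimes\ell}\otimes\omega^{\otimes(n-1)}\otimes V$, where the middle factor is the identity. So the product is the identity on $\omega^{\otimes n}\otimes V$. Now $\kappa_{n-1}''$ commutes with $h_1'$, and $(\beta_\ell\otimes1)'$ commutes with $g''$, because in each case the two elements move disjoint sets of letters. The product therefore equals $\kappa_n(h_1'h'')\theta_n(g''g_1')$.
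\end{proof}

\begin{proof}[Proof of Theorem~\ref{Talg}]
By the two lemmas there are $g,h\in R_k$ such that $\kappa_nh\phi_ng$ is the identity on $\omega^{\otimes n}\otimes V=\kappa_nV^{\otimes k}$. Put $\gamma_n=\phi_ng$ and $u=\gamma_n\kappa_nh$. Then $\gamma_n$ is injective on $\omega^{\otimes n}\otimes V$, and $u$ acts on $V^{\otimes k}$ as a projection onto $\gamma_n(\omega^{\otimes n}\otimes V)$. As $R_k$ is finite, some positive power $e_n$ of $u$ is idempotent. It acts on $V^{\otimes k}$ as $u$ does. Since $e_n\in\phi_nR_k$, Lemma~\ref{Lfree} shows that the $e_n$ form a free family.
\end{proof}

\section{Geometrically realizing Theorem~\ref{Talg}}\label{S4}

Write $X^{(k)}$ for the $k$-fold smash power of $X$. We first realize $\omega$. For $\ell<p$ the argument is that of~\cite[Proposition 5.2]{BW}, and for $p=2$ the result is due to Chen and Wu~\cite[Proposition 2.1]{CW}. When $\ell=p$ the class $\omega$ does not come from an idempotent.

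\begin{proposition}\label{Psph}
Let $X$ be a finite spectrum whose homology $V$ satisfies \eqref{A}. Then $\omega$ is the Hurewicz image of a map $S^M\to X^{(\ell)}$.
\end{proposition}

\begin{proof}
Let $\tau$ interchange the first two factors of a smash power. If $p=2$, take a cofibration $S^a\xrightarrow{i}X\to S^b$. The map $(1-(-1)^a\tau)(1\wedge i)\colon X\wedge S^a\to X^{(2)}$ is null on $S^a\wedge S^a$. It factors through a map $S^b\wedge S^a\to X^{(2)}$, whose Hurewicz image is $\omega$.

Let $p$ be odd. After a suspension we may assume that the cells are even, and we use homology with $\Zp$ coefficients. If $\ell<p$, the idempotent $\frac1{\ell!}\sum\sgn(\sigma)\sigma$ splits off $X^{(\ell)}$ a spectrum with homology $\Zp\omega$. This is a sphere.

Let $\ell=p$. Take a cofibration $X'\xrightarrow{i}X\to S^m$ in which $X'$ has $p-1$ cells, and let $\omega'$ and $M'$ belong to $X'$. Let $e$ be the antisymmetrizing idempotent of $S_{p-1}$. By the previous case there are maps
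\[
w\colon S^{M'}\to X'^{(p-1)},\qquad\pi\colon X'^{(p-1)}\to S^{M'},\qquad\pi w=1,\quad w\pi=e,
\]
with $w$ representing $\omega'$. In $\Zp[S_p]$ we have
\begin{equation}\label{Eanti}
\frac1{(p-1)!}\sum_{\sigma\in S_p}\sgn(\sigma)\sigma=(1\otimes e)\bigl(1-(p-1)\tau\bigr)(1\otimes e).
\end{equation}
Define $z\colon X'\to X'$ by $z\wedge1_{S^{M'}}=(p-1)(1\wedge\pi)\tau(1\wedge w)$. The left side of \eqref{Eanti} vanishes on the homology of $X'^{(p)}$, since $X'$ has only $p-1$ cells. So $z$ is the identity in homology, and is an equivalence.

Put $w'=(z^{-1}\wedge1_{X'^{(p-2)}})w$, which also represents $\omega'$. The map $\tau$ moves $z^{-1}$ to the first factor, so
\[
(p-1)(1\wedge\pi)\tau(1\wedge w')=(z^{-1}\wedge1)(z\wedge1)=1.
\]
Now define
\[
G=(1\wedge e)\Bigl(1\wedge i^{(p-1)}w-(p-1)\tau\bigl(1\wedge i^{(p-1)}w'\bigr)\Bigr)\colon X\wedge S^{M'}\longrightarrow X^{(p)}.
\]
Its restriction to $X'\wedge S^{M'}$ is
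\[
i^{(p)}(1\wedge w)\bigl(1-(p-1)(1\wedge\pi)\tau(1\wedge w')\bigr)=0.
\]
Hence $G$ factors through $S^m\wedge S^{M'}=S^M$. By \eqref{Eanti}, the resulting map has Hurewicz image $\pm\omega$.
\end{proof}

Now let $Y$ be any simply connected finite co-$H$-space, and put $X=\Omega Y$. The evaluation $r\colon\Sigma X\to Y$ has a right homotopy inverse $j$. Let $\epsilon=jr$ and $H=\widetilde H_*(X)$, and identify $V$ with $\epsilon_*H$.

An idempotent $e\in R_k$ lifts to an idempotent $\tilde e\in\Zp[S_k]$. Indeed, it lifts over the $p$-adic integers. This lift is conjugate over the $p$-adic numbers to a rational idempotent, because $\mathbb Q$ is a splitting field for $S_k$. It remains to approximate the conjugating element by a rational one.

Using the suspension coordinate, apply $\epsilon$ to each factor of $\Sigma X^{(k)}$ in turn, and follow this by the linear combination of permutations $\tilde e$. The resulting self-map is idempotent on $\Zp$-homology. Let $Y(e)$ be its telescope. By the usual splitting into two complementary telescopes, $Y(e)$ is a retract of $\Sigma X^{(k)}$, and its reduced homology is $\Sigma eV^{\otimes k}$.

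For odd $p$ the next proposition is a variant of the realization theorem in~\cite[Section 2]{GTW}. We give a direct proof.

\begin{proposition}\label{Preal}
Let $\{e_n\}$ be a free family, and suppose each $Y(e_n)$ is the suspension of a connected space. Then there is a map $\psi\colon Z=\bigvee_nY(e_n)\to Y$ such that $\Omega\psi$ has a left homotopy inverse.
\end{proposition}

\begin{proof}
Write $e_n=\beta_kg_n$, where $k=k_n$. Define $\psi$ on $Y(e_n)$ as
\[
Y(e_n)\longrightarrow\Sigma X^{(k)}\xrightarrow{g_n}\Sigma X^{(k)}\xrightarrow{w_k}\Sigma X\xrightarrow{r}Y,
\]
where the second map realizes $g_n$ and $w_k$ is adjoint to the iterated Samelson product. By the Bott--Samelson theorem, $H_*(\Omega\Sigma X)=T(H)$ and $H_*(\Omega Z)=T(W)$ as algebras, where $W=\bigoplus_ne_nV^{\otimes k_n}$.

Filter $T(H)$ by the powers of its augmentation ideal $I$. The product, coproduct and antipode respect this filtration, and $H$ is primitive in the associated graded Hopf algebra. So the iterated Samelson product induces $\beta_k$ modulo $I^{k+1}$. Also, for any map $f$ between suspensions of connected spaces, $(\Omega f)_*$ agrees with $f_*$ on generators modulo decomposables. It follows that $\Omega(j\psi)_*$ sends $x\in e_nV^{\otimes k}$ to $\beta_kg_nx=x$ modulo $I^{k+1}$. Being multiplicative, it agrees with the inclusion $T(W)\subseteq T(H)$ up to terms of greater length.

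Take a James splitting which induces the decomposition of $T(H)$ by length, and let $f_m$ be as in Lemma~\ref{Lf}. The composite
\[
\Sigma\Omega Z\xrightarrow{\Sigma\Omega\psi}\Sigma\Omega Y\xrightarrow{\Sigma\Omega j}\Sigma\Omega\Sigma X\simeq\bigvee_m\Sigma X^{(m)}\longrightarrow\bigvee_mY(f_m)
\]
is unitriangular on homology in each degree. Its source and target are simply connected and of finite type, so it is an equivalence. Thus $\Sigma\Omega\psi$ has a left homotopy inverse $\Sigma\Omega Y\to\Sigma\Omega Z$. Compose this with the evaluation $\Sigma\Omega Z\to Z$ and take the adjoint. The result is a left homotopy inverse of $\Omega\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $e_n$ and $\gamma_n$ from Theorem~\ref{Talg}. Apply Proposition~\ref{Psph} to the spectrum $\Sigma^{-1}Y$, which is a stable retract of $X$. We obtain a stable map
\[
\Sigma^{nM}Y\longrightarrow\Sigma X^{(n\ell+1)}\xrightarrow{\gamma_n}\Sigma X^{(n\ell+1)}\longrightarrow Y(e_n)
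\]
inducing the isomorphism $v\mapsto\gamma_n(\omega^{\otimes n}\otimes v)$. The target is $(nM+1)$-connected. Since $\ell\ge2$, the cells of $Y$ have dimension at most $M$, so those of the source have dimension at most $2nM$. By the Freudenthal theorem the stable map comes from a map of spaces. Hence $Y(e_n)\simeq\Sigma^{nM}Y$, and Proposition~\ref{Preal} gives $\psi$.

The left inverse splits $\Omega Y$ as the product of $\Omega(\bigvee_n\Sigma^{nM}Y)$ and the fibre of $\psi$. The last assertion follows because the inclusion of this wedge into the product has a section after looping.
\end{proof}

\begin{proposition}\label{P11}
If $p$ is odd and $Y$ has rank $(1,1)$, then $Y$ is recurrent.
\end{proposition}

\begin{proof}
Let $u,v$ be a basis of $V$ with $|u|<|v|$, and let $x$ be the one of odd degree. The idempotent $e=\beta_2/2$ is a free family by itself, and $eV^{\otimes2}$ has basis $[x,u],[x,v]$. If $x=u$, the bottom cell gives a map
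\[
S^{|u|}\wedge Y\longrightarrow X\wedge\Sigma X\longrightarrow Y(e).
\]
If $x=v$, the top cell gives a map
\[
Y(e)\longrightarrow\Sigma X\wedge X\longrightarrow S^{|v|+1}\wedge X\longrightarrow\Sigma^{|v|}Y.
\]
In each case the map is a homology isomorphism. By Proposition~\ref{Preal}, $\Omega\Sigma^{|x|}Y$ is a retract of $\Omega Y$. As $\Sigma^{|x|}Y$ again has rank $(1,1)$, we may iterate.
\end{proof}

\section{Obstructions from $K$-theory}\label{S5}

From now on $X$ is a connected finite suspension with reduced homology $V$. Suppose $\Omega\Sigma^{N+1}X$ is a retract of $\Omega\Sigma X$, with $N>0$. The composite $\Sigma^NX\to\Omega\Sigma^{N+1}X\to\Omega\Sigma X$ has a stable left inverse. The James splitting then gives finitely many stable maps with
\begin{equation}\label{Esplit}
g_k\colon\Sigma^NX\to X^{(k)},\qquad\rho_k\colon X^{(k)}\to\Sigma^NX,\qquad\sum_k\rho_kg_k=1.
\end{equation}
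We use the same letters for the maps in homology. The examples below are described as finite spectra, and $X$ is then taken to be any sufficiently high suspension.

Suppose $H(X)=\widetilde H_*(X;\Zp)$ is free. Let $K(X)\subseteq H(X)\otimes\mathbb Q$ be the image of the $\mathbb Z/2$-graded reduced complex $K$-homology of $X$ under the Chern character. This lattice is natural for stable maps, and it commutes with suspensions and smash products.

\begin{lemma}\label{Lop}
Suppose $K(X)=UH(X)$ with $U=1+\sum_{t\in S}u_t$, where $S$ is a set of positive even integers and $u_t$ lowers degree by $t$. Suppose $t\in S$ is not a sum of two or more elements of $S$, and $y=pu_t$ preserves $H(X)$. Let $y$ act on each $V^{\otimes k}$ as a derivation. Then every stable map between suspensions of smash powers of $X$ commutes with $y$ in mod $p$ homology.
\end{lemma}

\begin{proof}
Let $f$ map a suspension of $X^{(k)}$ to one of $X^{(k')}$. The operator $(U^{\otimes k'})^{-1}f_*U^{\otimes k}$ is integral, and hence so is each of its homogeneous components. By the assumption on $t$, one of these components is $(f_*y-yf_*)/p$.
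\end{proof}

Put $d=2p(p-1)-1$ if $p$ is odd, and $d=3$ if $p=2$. The stable stem $\pi_{d-1}^s$ is cyclic of order $p$; see~\cite{Rav}. Let $\gamma$ be a generator. Given $r\ge1$, put
\[
t_j=8p(p-1)d\,(3^{r+1}+3^j),\qquad 0\le j\le r.
\]
Then $t_0<\cdots<t_r<\frac32t_0$. No $t_j$ is a sum of two or more of these numbers, and the only way to write $2t_j$ as a sum of them is $t_j+t_j$.

By Adams~\cite{Adams}, the complex $e$-invariant on $\pi^s_{t_j-1}$ takes the value $1/p^2$. So there is an element $\vartheta_j\in p\,\pi^s_{t_j-1}$ such that the lattice $K$ of its cofibre is spanned by $b$ and $a+b/p$. Here $b$ and $a$ denote the bottom and top cells. Since $\vartheta_j$ is divisible by $p$, we have $\vartheta_j\gamma=0$.

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1}, it suffices to find $X$ for which \eqref{Esplit} forces $M\mid N$.

Let $p$ be odd and $r=\ell-1$. Attach a $0$-cell $a$ to $\bigvee_{j=1}^rS^{-t_j}$ by $(\vartheta_1,\dots,\vartheta_r)$, and call the other cells $b_1,\dots,b_r$. Then $U=1+p^{-1}\sum y_j$, where $y_ja=b_j$ and $y_jb_i=0$. By Lemma~\ref{Lop}, the maps $g_k$ and $\rho_k$ commute with every $y_j$.

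Grade $V^{\otimes k}$ by $\mathbb Z^\ell$, counting the occurrences of $a,b_1,\dots,b_r$. Each $y_j$ is homogeneous, so it commutes with the homogeneous components $g_{k,\chi}$ and $\rho_{k,\chi}$ of $g_k$ and $\rho_k$. The endomorphisms $\rho_{k,-\chi}g_{k,\chi}$ of $V$ are diagonal and commute with all the $y_j$, so they are scalars. Their sum is $1$. Hence some $g_{k,\chi}$ is a split injection of modules over the $y_j$. For this $\chi$ we have $N=\chi_0|a|+\sum_j\chi_j|b_j|$.

Fix $j$. Give $a$ weight $1$, give $b_j$ weight $-1$, and give the other cells weight $0$. Let $J_i$ be the Jordan block for $y_j$ of size $i$ whose weights are symmetric about $0$. Then $V$ is the sum of $J_2$ and copies of $J_1$. We have $J_2\otimes J_i\cong J_{i-1}\oplus J_{i+1}$ for $0<i<p$, while tensoring with a block of size $p$ gives only blocks of size $p$. So every block of size two in $V^{\otimes k}$ is symmetric. It follows that $\chi_j=\chi_0$ for all $j$, and $N=\chi_0M$.

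For $p=2$, let $X$ be a suspension of $\mathbb CP^2$. The duals of $Sq^2$ and $Sq^4$ make each $V^{\otimes k}$ a module over a four-dimensional Hopf algebra. The invariants of a $3$-cycle in $V^{\otimes3}$ form a free module, and their complement is $\Sigma^MV\oplus\Sigma^MV$. Apart from free modules, $V^{\otimes k}$ is therefore a sum of copies of $\Sigma^{nM}V$ if $k=2n+1$, and of $\Sigma^{nM}V^{\otimes2}$ if $k=2n+2$. No suspension of $V$ is a summand of $V^{\otimes2}$, because $Sq^4$ joins the top and bottom classes. By \eqref{Esplit} and the Krull--Schmidt theorem, $M\mid N$.
\end{proof}

\begin{proposition}\label{PK}
Suppose that $\ell_0\ell_1=0$ and $\ell>p$, or that $\ell_0\ell_1\ne0$ and $\ell\ge3$. There is an $X$ with torsion-free homology, and with $\Sigma X$ of rank $(\ell_0,\ell_1)$, for which \eqref{Esplit} holds for no $N>0$.
\end{proposition}

\begin{proof}
In both cases $X$ is the cofibre of a map $\Sigma^{-1}A\to B$, where $B$ is a wedge of spheres $b_1,\dots,b_r$ with $r\ge1$.

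In the first case let $r=\ell-p$. Let $A$ be the summand of $(S^{-t_0}\cup_{\vartheta_0}e^0)^{(p-1)}$ given by the symmetrizing idempotent. It has $p$ cells. Moreover $K(A)=U_AH(A)$, where $U_A$ is the restriction of $(1+y_0/p)^{\otimes(p-1)}$ and $y_0$ sends the top cell of each factor to its bottom cell. The derivation $y_0$ acts on $H_*(A)$ as a single Jordan block of size $p$. For every $j\geq1$ let $a_j$ be the top cell of $A$. Let $b_j$ have dimension $-t_j$, and let the $j$th component of $\Sigma^{-1}A\to B$ be the pinch map followed by $\vartheta_j$. Collapsing the lower cells of $A$ shows that we may take
\[
U=(U_A\oplus1)+p^{-1}\sum_{j=1}^ry_j,
\]
where $y_ja_j=b_j$ and $y_j$ kills the other cells. Put $\partial=y_0$. The parity of the cells can be changed by a suspension.

In the second case let $r=\ell-2$ and $A=S^{-d}\cup_\gamma e^0$. Let $a_j$ be the top cell of $A$ for $\ell_0-1$ values of $j$, and the bottom cell for the other $\ell_1-1$ values. Let $b_j$ have dimension $|a_j|-t_j$. If $a_j$ is the top cell, define the $j$th component of $\Sigma^{-1}A\to B$ as before. Otherwise take an extension of $\vartheta_j$ from the bottom cell, which exists because $\vartheta_j\gamma=0$. The odd cells of $X$ form a subcomplex, and the Chern character respects parity. Hence we may take $U=1+p^{-1}\sum_{j=1}^ry_j$, with $y_j$ as above. All cells of $X^{(k)}$ have dimensions divisible by $d$. So the attaching maps between consecutive layers, read in $\pi^s_{d-1}\cong\F$, define an operator $\partial$ of degree $-d$ on $V^{\otimes k}$. It is the first possible differential in the Atiyah--Hirzebruch spectral sequence for stable homotopy, so it is natural and is a graded derivation. It sends the top cell of $A$ to the bottom cell and kills the $b_j$.

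In both cases $g_k$ and $\rho_k$ commute with $y_1,\dots,y_r$ and, up to sign, with $\partial$; for the $y_j$, including $y_0$, this is Lemma~\ref{Lop}. Let $W=H_*(B)$. Over the Hopf algebra $\F[\partial]/(\partial^p)$ in the first case, and $\F[\partial]/(\partial^2)$ in the second, $V$ is the sum of the trivial module $W$ and a free module. Hence $V^{\otimes k}$ is the sum of $W^{\otimes k}$ and a free module, and
\begin{equation}\label{Eker}
\ker\partial\subseteq W^{\otimes k}+\im\partial\qquad\text{in }V^{\otimes k}.
\end{equation}

We claim that $\rho_k(W^{\otimes k})=0$. A monomial in $b_1,\dots,b_r$ which contains $b_j$ lies in the image of $y_j$. So $\rho_k$ sends it into $y_jV=\F b_j$. This proves the claim for $k=1$, since $N\ne0$. It also proves the claim for monomials containing two different letters.

There remains $b_j^{\otimes k}$ with $k\ge2$. Consider
\[
\xi=Ua_j\otimes Ua_j\otimes b_j^{\otimes(k-2)}\in K(X^{(k)}).
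\]
By the choice of the $t_i$, its component in the degree of $b_j^{\otimes k}$ is $p^{-2}b_j^{\otimes k}$. If $\rho_k(b_j^{\otimes k})$ were a nonzero multiple of $b_j$ mod $p$, the coefficient of $b_j$ in $\rho_k(\xi)$ would be a unit times $p^{-2}$. But in every element of $K(X)$ this coefficient lies in $p^{-1}\Zp$. The claim follows.

Finally $\partial g_k(b_1)=0$. By \eqref{Esplit}, \eqref{Eker} and the claim, $b_1=\sum_k\rho_kg_k(b_1)$ lies in $\partial V$, which is false.
\end{proof}

\section{The case $\dim V=p-1$}\label{S6}

Let $p$ be odd and $q=2(p-1)$. Let $X$ be a high suspension of the symmetric summand of $(S^0\cup_{\alpha_1}e^q)^{(p-2)}$. In particular we take $X$ to be the $2p$-fold suspension of a connected complex. Let $\partial$ be the dual of $\mathcal P^1$, and let $\Gamma=\F[\partial]/(\partial^p)$. Then $V$ is a single Jordan block of size $p-1$. It has a basis $x_1,\dots,x_{p-1}$ with $|x_i|=a+(i-1)q$ for some $a$. Let $c=a+(p-1)(p-2)$ be the average degree, so that $M=(p-1)c$.

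For a $\Gamma$-module $W$ put $F(W)=\ker\partial/\im\partial^{p-1}$, a form of Margolis homology. Its dimension is the number of Jordan blocks of $W$ which are not free.

\begin{lemma}\label{LF}
Apart from free summands, $V^{\otimes k}$ is $\Sigma^{(k-1)c}V$ if $k$ is odd, and is one-dimensional if $k$ is even. The symmetric square $S^2V$, formed without signs, is free. The group $S_k$ acts on the line $F(V^{\otimes k})$ by the sign if $a$ is even, and trivially if $a$ is odd.
\end{lemma}

\begin{proof}
There are exact sequences $0\to V\to\Gamma\to\F\to0$ and $0\to\F\to\Gamma\to V\to0$, with $\F$ in degrees $a+(p-1)q$ and $a-q$ respectively. So $V\otimes V$ is the sum of a free module and a copy of $\F$ in degree $2c$. This gives the first statement. The summand $S^2V$ has dimension $\binom p2$, which is divisible by $p$, so it is free. Thus a transposition without signs acts on $F(V^{\otimes k})$ as $-1$. The graded action differs from this by $(-1)^a$.
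\end{proof}

It follows that, for odd $k$, a $\Gamma$-map $\Sigma^{(k-1)c}V\to V^{\otimes k}$ is a split injection exactly when it is nonzero on $F$.

Odd cells require the following nonexistence result of Hopf invariant one type. For $p=3$ its congruence is familiar from the work of Zabrodsky and Harper on $H$-spaces of rank two; see~\cite{GHMTW} for the related problem in rank $p-1$.

\begin{proposition}\label{PH}
Suppose $a=2s_0-1$ and $p\nmid s_0$. There is no map $\Sigma^MX\to\Omega\Sigma X$ whose length $p$ component in homology is a split injection of $\Gamma$-modules $\Sigma^MV\to V^{\otimes p}$.
\end{proposition}

\begin{proof}
Suppose there is such a map, and put $Z=\Sigma^MX$. Let $g\colon Z\to X^{(p)}$ be its $p$th stable James--Hopf invariant. Then $g$ induces the length $p$ component, so $g_*$ is a split injection with free cokernel. Let $D=D_pX=(ES_p)_+\wedge_{S_p}X^{(p)}$, and let $\iota\colon X^{(p)}\to D$ be the inclusion. We compute an invariant of $\iota g$ in two ways.

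\emph{Step 1: a factorization.} Write $X=\Sigma^{2m}X_1$, where $0<m<p$ and $m\equiv s_0\pmod p$. Put $D'=\Sigma^{2m}D_pX_1$. The stable James--Hopf maps are compatible with $\Omega\Sigma X\to QX$~\cite{CMT}, so $\iota g$ is the $p$th James--Hopf invariant of $Z\to QX$. Since $Z$ is a $2m$-fold suspension, $Z\to QX$ factors through the evaluation $\Sigma^{2m}QX_1\to QX$. By Kuhn's theorem~\cite{Kuhn}, the evaluation respects the stable splittings of $QX_1$ and $QX$. Hence $\iota g$ factors stably through the natural map $D'\to D$.

\emph{Step 2: homology.} We use the homology of extended powers from~\cite[Chapter I]{CLM}. There are only $p-1$ classes $x_i$, all odd, so products of $p$ of them vanish. Thus $\widetilde H_*(D)=H_*(S_p;V^{\otimes p})$ has as a basis the classes $Q^sx_i$ and $\beta Q^sx_i$ with $2s>|x_i|$. Here $\beta$ is the Bockstein. The group homology vanishes below degree $p-2$. The bottom class $\beta Q^{s_0}x_1$ lies in $H_{p-2}(S_p;V^{\otimes p})$ and has internal degree $pa$. The Nishida relations give
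\[
\partial Q^sx_i=(s-1)Q^{s-1}x_i,\qquad\partial\beta Q^sx_i=s\,\beta Q^{s-1}x_i.
\]
So the span $L$ of the classes $\beta Q^sx_1$, $s\ge s_0$, is a $\Gamma$-summand of $\widetilde H_*(D)$. Since $p\nmid s_0$, the product $(s_0+1)\cdots(s_0+p-1)$ vanishes in $\F$, and
\begin{equation}\label{Ebot}
\beta Q^{s_0}x_1\notin\partial^{p-1}L.
\end{equation}
The corresponding summand $L'$ for $D'$ begins at $s=s_0-m\equiv0\pmod p$, so it is free. The operations commute with suspension. Hence the composite $\widetilde H_*(D')\to\widetilde H_*(D)\to L$ factors through $L'$.

\emph{Step 3: the invariant.} The homology of $Z$ and of $X^{(p)}$ lies in degrees congruent to $pa$ modulo $q$. That of $D$ and of $D'$ lies in degrees congruent to $pa+p-2$ or $pa+p-1$. Over the Steenrod algebra, $\Ext^{s,t}(\F,\F)$ vanishes unless $t$ is congruent modulo $q$ to one of $0,1,\dots,s$. This is visible in the May spectral sequence~\cite[Section 3.2]{Rav}.

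Consider the Adams spectral sequence for maps from $Z$ or $X^{(p)}$ to $D$ or $D'$. By the above, $E_2^{s,t}$ vanishes unless $t$ is congruent to one of $p-2,\dots,p-1+s$. In particular $E_2^{s,t}=0$ for $0\le s\le t<p-2$. So every map has filtration at least $p-2$, and no differential hits $E_2^{p-2,p-2}$. Every map thus has a unique representative in $E_2^{p-2,p-2}$, and this representative is natural.

For a map $f$ with target $D$, restrict the representative to $\Gamma$ and project to $L$. This gives a class $e(f)\in\Ext_\Gamma^{p-2}(-,L)$. By Steps 1 and 2, $e(\iota g)$ comes from $\Ext^{p-2}_\Gamma(\widetilde H_*Z,L')$. This group is zero, because $L'$ is injective and $p-2>0$. As $g_*$ induces an isomorphism on $\Ext_\Gamma^{p-2}(-,L)$, we conclude that $e(\iota)=0$.

\emph{Step 4: $e(\iota)\ne0$.} Choose $ES_p$ with a single orbit of vertices. Its skeleta give a filtration $X^{(p)}=D^0\subseteq D^1\subseteq\cdots$ of $D$. The homology groups of the filtration quotients form the complex of $\Gamma$-modules $C_*=C_*(ES_p)\otimes_{S_p}V^{\otimes p}$. Let $Z_i\subseteq C_i$ be the cycles. The complex is exact below degree $p-2$. By induction, for $1\le i\le p-2$ the map $D^{i-1}\to D^i$ is zero in homology, and its cofibration gives the extension $0\to Z_i\to C_i\to Z_{i-1}\to0$.

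A composite of such maps is represented in the Adams spectral sequence by the Yoneda product of the extensions~\cite[Theorem 2.3.4]{Rav}. So, up to sign, $e(\iota)$ is the pushout of
\[
0\to Z_{p-2}\to C_{p-2}\to\cdots\to C_1\to C_0\to0
\]
along $Z_{p-2}\to H_{p-2}(S_p;V^{\otimes p})\to L$.

Now use a different resolution. For $0\le i\le p-2$, the module $P_i$ of oriented $i$-chains of the simplex with $p$ vertices is induced from the sign representation of the first factor of $S_{i+1}\times S_{p-i-1}$. This subgroup has order prime to $p$, so $P_i$ is projective. Extend $P_{p-2}\to\cdots\to P_0\to\F$ to a projective resolution, and put $K_*=P_*\otimes_{S_p}V^{\otimes p}$. Since $V$ is odd, $K_i$ is a summand of $S^2V\otimes V^{\otimes(p-2)}$ for $1\le i\le p-2$. These $K_i$ are free by Lemma~\ref{LF}.

Comparison of resolutions gives a $\Gamma$-linear chain equivalence $K_*\to C_*$. Up to sign, the pullback of $e(\iota)$ to $K_0$ is therefore the pushout of
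\[
0\to Z'\to K_{p-2}\to\cdots\to K_1\to K_0\to0
\]
along the map $\nu\colon Z'\to H_{p-2}(S_p;V^{\otimes p})\to L$, where $Z'$ denotes the cycles. The middle terms are free. So if $e(\iota)=0$, then $\nu$ extends to a $\Gamma$-map $K_{p-2}\to L$.

Choose $z\in Z'$ of internal degree $pa$ with $\nu(z)=\beta Q^{s_0}x_1$. This is the lowest internal degree, so $\partial z=0$. As $K_{p-2}$ is free, $z\in\partial^{p-1}K_{p-2}$. An extension of $\nu$ would then contradict \eqref{Ebot}. Hence $e(\iota)\ne0$, contrary to Step 3.
\end{proof}

\begin{proposition}\label{Pp1}
Suppose $a$ is even, or $a$ is odd and $p\nmid a+1$. Then $\Omega\Sigma^{N+1}X$ is not a retract of $\Omega\Sigma X$ for any $N>0$.
\end{proposition}

\begin{proof}
Suppose it is, and let $f\colon\Sigma^NX\to\Omega\Sigma X$ be the resulting map. The components of $f_*$ are the maps $g_k$ of \eqref{Esplit}. Graded $\Gamma$-endomorphisms of $V$ are scalars, so some $g_k$ is a split injection. By Lemma~\ref{LF}, $k$ is odd and $N=(k-1)c$. In particular $k\ge3$.

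The image of $g_k$ consists of primitives of $T(V)$. For $0<i<k$, the component $V^{\otimes k}\to V^{\otimes i}\otimes V^{\otimes(k-i)}$ of the coproduct is the sum of the $\binom ki$ unshuffles. This sum must therefore act as zero on $F(V^{\otimes k})$.

If $a$ is even, the sum for $i=1$ acts as $1-1+\cdots+1=1$, a contradiction. So $a$ is odd and $p$ divides $\binom ki$ for $0<i<k$. Thus $k$ is a power of $p$.

Put $k'=k/p$ and $X'=\Sigma^{(k'-1)c}X$. As in~\cite[proof of Proposition 5.2(ii)]{BW}, the symmetrizing idempotent makes $S^M$ a retract of $X^{(p-1)}$. Since $p-1$ divides $k'-1$, we obtain a retraction of spaces $\rho\colon X^{(k')}\to X'$. Consider
\[
f'\colon\Sigma^NX\xrightarrow{f}\Omega\Sigma X\xrightarrow{H_{k'}}\Omega\Sigma X^{(k')}\xrightarrow{\Omega\Sigma\rho}\Omega\Sigma X',
\]
where $H_{k'}$ is the combinatorial James--Hopf map. That map sends a word to the product of its subwords of length $k'$. Since $V$ is primitive, in homology it sends a tensor to the sum over all partitions of its letters into blocks of size $k'$.

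Hence the length $p$ component of $f'_*$ is $\rho_*^{\otimes p}\Pi g_k$, where $\Pi$ is a sum of $k!/(p!\,(k'!)^p)$ permutations. This number is prime to $p$, and permutations act trivially on $F(V^{\otimes k})$. Also $\rho_*^{\otimes p}$ is a split surjection, so it induces an isomorphism between the one-dimensional values of $F$. The length $p$ component is therefore nonzero on $F$, and so it is a split injection.

The space $X'$ is of the same kind as $X$. Its average degree is $k'c$, and $\Sigma^NX=\Sigma^{M'}X'$ with $M'=(p-1)k'c$. Its bottom degree $a'=k'c-(p-1)(p-2)$ is odd. If $k'=1$ then $a'=a$, and otherwise $a'\equiv-2\pmod p$. In both cases $p\nmid a'+1$, and $f'$ contradicts Proposition~\ref{PH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Theorem~\ref{T1} covers case (ii), and case (i) when $p=2$. Proposition~\ref{P11} covers case (i) when $p$ is odd. Proposition~\ref{Pp1} gives the counterexamples in ranks $(p-1,0)$ and $(0,p-1)$ for odd $p$. Proposition~\ref{PK} gives them in all the other ranks.
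\end{proof}

\section{An application to stable homotopy groups}

Beben and Wu used Theorem~\ref{TBW} to locate each stable homotopy group of $Y$ among the unstable ones, along a sequence of degrees which grows exponentially. Theorem~\ref{T1} replaces that sequence by an arithmetic progression, and places many stable groups in the same degree.

\begin{proposition}
Let $Y$ be as in Theorem~\ref{T1}, and suppose it is $m$-connected. For every $i$, the group $\pi_i(Y)$ has a direct summand isomorphic to
\[
\bigoplus_{n\ge1,\ \ 2(nM+m)\ge i}\pi^s_{i-nM}(Y).
\]
In particular $\pi_j^s(Y)$ is a summand of $\pi_{j+nM}(Y)$ for every $n\ge1$ with $nM\ge j-2m$.
\end{proposition}

\begin{proof}
By Theorem~\ref{T1}, $\bigoplus_{n\ge1}\pi_i(\Sigma^{nM}Y)$ is a summand of $\pi_i(Y)$. The space $\Sigma^{nM}Y$ is $(nM+m)$-connected. So the Freudenthal theorem gives $\pi_i(\Sigma^{nM}Y)\cong\pi^s_{i-nM}(Y)$ for $i\le2(nM+m)$.
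\end{proof}

\end{document}
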